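# Good triples of operads: classification, a Nielsen–Schreier theorem, and positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A good triple $(C,A,P)$ is a type of bialgebra for which the Poincaré–Birkhoff–Witt (PBW) and Cartier–Milnor–Moore theorems hold. We prove that, in characteristic zero, every morphism of operads $P\to A$ with the PBW property comes from a good triple. We compute the homology of $P$ from $A$ and $C$, and deduce that $P$ is a free operad whenever $A$ is. In particular, the operad of Sabinin algebras is free, with $2^n-3$ generators in arity $n$. We also answer Loday's problem on good triples in positive characteristic.

## 1. Introduction

Holtkamp, Loday and Ronco [HLR] proved a structure theorem for coassociative magmatic bialgebras and showed that their primitive operad is free. This is one case of Loday's programme [Lo1]. In that programme a cooperad $C$, an operad $A$ and a compatibility relation determine a primitive suboperad $P\subset A$. The triple $(C,A,P)$ is *good* if connected bialgebras are cofree and form a category equivalent to that of $P$-algebras.

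This paper treats three general questions: which good triples exist, how to compute $P$, and what happens in positive characteristic.

### Previous results

* Loday [Lo1] proved that a triple is good when a canonical map $\varphi:A\to C$ is split surjective, in characteristic zero or for nonsymmetric operads. Livernet, Mesablishvili and Wisbauer [LMW] extended the case of trivial $P$ to monads.
* For trivial $P$, Burgunder and Delcroix-Oger [BD] obtained a structure theorem from any isomorphism of $\mathbb S$-modules $A\cong C$. They use "confluence laws", which prescribe compatibility only on products of primitive elements.
* Dotsenko and Tamaroff [DT] proved that $P\to A$ has the functorial PBW property if and only if $A$ is a free right $P$-module. Their theorem does not involve bialgebras.
* Primitive operads have been computed case by case. Loday remarks that there is "no obvious way" to present $P$, even given presentations of $A$ and $C$. For $\mathrm{Mag}$ with the Hopf relation, $P$ is the Sabinin operad, whose known presentation has infinitely many identities [SU, PI]. Presentations were asked for in the cases $(\mathrm{Com},\mathrm{Mag}_N)$ [Ho] and $(\mathrm{NAP},\mathrm{Mag})$ [Lo1].
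* Extending the characteristic $p$ theorem of Milnor and Moore [MM] to general triples is Problem 12 of [Lo2].

### Results

Operads and cooperads are connected, with finite-dimensional components. We write $I$ for the unit operad and $\mathcal T(M)$ for the free operad on $M$. In a triple, the cooperad is named after its dual operad.

As in [LMW], a compatibility relation means a mixed distributive law $\lambda:AC\to CA$. It rewrites an operation followed by a cooperation as a sum of terms in which the cooperations come first. This sum is finite on each element of a connected bialgebra. We do not require it to be a finite formula, and we do not claim that the laws constructed below are.

**Theorem 1 (criterion).** *Over any field, a bialgebra type is good if and only if $\varphi:A\to C$ is surjective.*

No splitting is needed, and $A$ and $C$ may be any connected graded monad and comonad (§2).

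**Theorem 2 (classification).** *In characteristic zero, let $P\to A$ be a morphism of operads and let $C$ be a cooperad. There is a compatibility relation making $(C,A,P)$ a good triple if and only if $A\cong C\circ P$ as right $P$-modules.*

The condition does not involve the cooperad structure of $C$, and every connected $\mathbb S$-module has at least the trivial such structure. So every functorial PBW theorem is part of a Cartier–Milnor–Moore theorem.

In a good triple, $C$ is a left $A$-module, namely the quotient of $A$ by $\ker\varphi$.

**Theorem 3 (the primitive operad).** *Let $(C,A,P)$ be a good triple in characteristic zero.*

1. *There is an isomorphism $\operatorname{Tor}^P_*(I,I)\cong\operatorname{Tor}^A_*(I,C)$.*
2. *If $A=\mathcal T(M)$ is free, then $P$ is free on*
$$E=\ker(M\circ C\to C).$$
*A subcollection of $\bar P$ freely generates $P$ if and only if the symbol map*
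$$\sigma:\bar P\subset\bar A=M\circ A\xrightarrow{M\circ\varphi}M\circ C$$
*sends it isomorphically onto $E$.*

*Over any field, the same holds for nonsymmetric operads, and for symmetric operads regarded as shuffle operads.*

Here $\bar P$ is the augmentation ideal. The groups $\operatorname{Tor}^P_1(I,I)$ and $\operatorname{Tor}^P_2(I,I)$ are the minimal generators and relations of $P$. Part 2 contains the freeness theorem of [HLR] and answers the two presentation questions above. It also shows that **Sabinin algebras, the tangent algebras of analytic loops, can be defined by operations that satisfy no identities other than linear symmetries** (§6.2).

The next theorem constructs triples when $P$ is not known in advance.

**Theorem 4 (existence).** *In characteristic zero, let $\pi:A\to N$ be a surjection of left $A$-modules, with $N(1)=k$. The following are equivalent:*

1. *$\operatorname{Tor}^A_q(I,N)=0$ for $q\ge2$.*
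2. *There is a free suboperad $P\subset A$ such that $A$ is a free right $P$-module and $\pi$ induces $A\circ_PI\cong N$.*

*In that case $P\cong\mathcal T(\operatorname{Tor}^A_1(I,N))$, and every cooperad structure on $N$ gives a good triple $(N,A,P)$.*

For an $\mathbb S$-module $M$, put
$$SM(V)=\bigoplus_n(M(n)\otimes V^{\otimes n})_{S_n},\qquad \Gamma M(V)=\bigoplus_n(M(n)\otimes V^{\otimes n})^{S_n}.$$
Let $\Lambda M$ be the image of the norm map $SM\to\Gamma M$. Ordinary conilpotent coalgebras are coalgebras over the comonad $\Gamma C$. Coalgebras with divided powers are coalgebras over $SC$.

**Theorem 5 (Loday's problem).** *Let $(C,A,P)$ be a triple of operads over any field, with every $\varphi(n):A(n)\to C(n)$ surjective.*

1. *Suppose each $A(n)$ is a projective $S_n$-module. Then $\operatorname{Prim}$ is an equivalence from primitively generated $(\Gamma C,\Gamma A)$-bialgebras to $\Gamma P$-algebras. Each such bialgebra $H$ is isomorphic to $\Lambda C(\operatorname{Prim}H)$ as a coalgebra.*
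2. *Without projectivity, this equivalence can fail.*
3. *With no projectivity assumption, $(SC,SA)$-bialgebras are cofree and are equivalent to algebras over the monad $\operatorname{im}(SP\to SA)$.*

Both qualifications are already needed for $(\mathrm{Com},\mathrm{As},\mathrm{Lie})$. The restricted Milnor–Moore theorem requires primitive generation, and passing to the image imposes $[x,x]=0$ in characteristic 2.

## 2. Setting

### Functors

A *graded functor* is a sum $X=\bigoplus_{n\ge1}X_n$ of endofunctors of $k$-vector spaces, where $X_n$ is strict polynomial and homogeneous of degree $n$. Morphisms are those of strict polynomial functors, so they preserve degree. In characteristic zero these are exactly the Schur functors of reduced $\mathbb S$-modules. We use two facts.

**(F1)** The composite $X_jY$ lies in degrees $\ge j$, and its part of degree $j$ is $X_jY_1$.

**(F2)** Graded functors preserve injections, surjections, intersections of two subspaces, and reflexive coequalizers.

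Fact (F2) holds because all these diagrams of vector spaces split. For example, let $d_0,d_1:V_1\to V_0$ be a reflexive pair with coequalizer $e$, and let $s$ be a section of $e$. Since $\ker e=d_1(\ker d_0)$, there is a map $t$ with $d_0t=\mathrm{id}$ and $d_1t=se$.

### Coalgebras

Let $C$ be a graded comonad with $C_1=\mathrm{Id}$. Write $\Delta$ for its comultiplication and $\iota:\mathrm{Id}\to C$ for the inclusion. A coalgebra $\delta:D\to C(D)$ has components $\delta_j:D\to C_j(D)$. Put
$$F_nD=\{x:\delta_jx=0\text{ for all }j>n\},\qquad\operatorname{Prim}D=F_1D.$$
Then $F_0D=0$ and $D=\bigcup F_nD$. Thus all our coalgebras are connected.

**Lemma 2.1.** *Let $W=\operatorname{Prim}D$. Then $\delta_n$ induces a natural injection $\operatorname{gr}_nD\to C_n(W)$, and $D$ is cofree if and only if all these injections are bijective. Consequently, a map of cofree coalgebras is surjective, or bijective, if it is so on primitives.*

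*Proof.* Let $x\in F_nD$. By coassociativity, $C_n(\delta)\delta_nx$ is the component of $\Delta\delta x$ in $C_n(CD)$. It has degree $\le n$, so by (F1) it lies in $C_n(\iota D)$. By (F2), it lies in
$$C_n(\delta D)\cap C_n(\iota D)=C_n(\delta D\cap\iota D)=C_n(\delta W).$$
Since $C_n(\delta)$ is injective, $\delta_nx\in C_n(W)$. The kernel of $\delta_n$ on $F_nD$ is $F_{n-1}D$ by definition.

For $D=C(W)$, the counit axiom gives $F_nD=C_{\le n}(W)$, and the injection is the identity. For general $D$, choose a linear retraction $r:D\to W$. The coalgebra map $C(r)\delta:D\to C(W)$ induces our injections on associated graded spaces. If they are bijective, so is this map. ∎

### Bialgebras

Let $A$ be a graded monad with $A_1=\mathrm{Id}$. A *bialgebra type* is a mixed distributive law $\lambda:AC\to CA$. We use the standard fact that such a law is equivalent to a lifting of the monad $A$ to $C$-coalgebras, and also to a lifting of the comonad $C$ to $A$-algebras; see [LMW]. A *bialgebra* is an algebra over the lifted monad, or equivalently a coalgebra over the lifted comonad.

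Give a vector space $V$ the trivial coaction $\iota$. Then $A(V)$ is a bialgebra with coaction
$$\alpha=\lambda\cdot A(\iota):A(V)\to CA(V),$$
and $V\mapsto A(V)$ is left adjoint to $\operatorname{Prim}$. Hence $P(V)=\operatorname{Prim}A(V)$ is a graded submonad of $A$, and the primitives of any bialgebra form a $P$-algebra.

Let $\mathrm{pr}:A\to\mathrm{Id}$ be the projection and put $\varphi=C(\mathrm{pr})\alpha:A\to C$. This is a map of bialgebras, where $C(V)$ is the lifted comonad applied to the trivial algebra $V$. By (F1),
$$a\in A_n(V)\quad\Longrightarrow\quad a\in F_nA(V)\ \text{ and }\ \alpha_n(a)=\varphi(a)\in C_n(V).\tag{1}$$

The enveloping algebra $U(L)$ of a $P$-algebra $L$ is the reflexive coequalizer of $A(PL)\rightrightarrows A(L)$. Both arrows are bialgebra maps, so $U(L)$ is a bialgebra by (F2). The functor $U$ is left adjoint to $\operatorname{Prim}$.

The type is *good* if every bialgebra is cofree and this adjunction is an equivalence.

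## 3. Proof of Theorem 1

**Necessity.** The coalgebra map $\varphi:A(V)\to C(V)$ is surjective on primitives. If $A(V)$ is cofree, then $\varphi$ is surjective by Lemma 2.1.

Now assume that $\varphi$ is surjective.

**Cofreeness.** Let $H$ be a bialgebra, put $W=\operatorname{Prim}H$, and let $g:A(W)\to H$ be the canonical bialgebra map. By (1), $g(A_nW)\subset F_nH$, and the composite
$$A_n(W)\to\operatorname{gr}_nH\hookrightarrow C_n(W)\tag{2}$$
is $\varphi$. Hence $\operatorname{gr}H=C(W)$ and $H$ is cofree. By induction on $n$, we also get $F_nH=g(A_{\le n}W)$, so $H$ is primitively generated.

**The unit.** Let $L$ be a $P$-algebra and let $L_q=P^{q+1}L$ be its simplicial bar resolution. The simplicial bialgebra $B_q=U(L_q)=A(P^qL)$ has primitive part $L_\bullet$. Thus $\operatorname{gr}_nB_\bullet=C_n(L_\bullet)$.

The augmented simplicial vector space $L_\bullet\to L$ has an extra degeneracy, which every functor preserves. So $C_n(L_\bullet)$ has homology $C_n(L)$, concentrated in degree zero. With $G_n=H_0(F_nB_\bullet)$, the long exact homology sequences give
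$$0\to G_{n-1}\to G_n\to C_n(L)\to0,\qquad U(L)=H_0(B_\bullet)=\bigcup_nG_n.$$
In particular $G_1=L$, so the unit $j:L\to W:=\operatorname{Prim}U(L)$ is injective.

The space $G_n$ is the image of $F_nA(L)$, so $G_n\subset F_nU(L)$. By naturality in Lemma 2.1, the induced map
$$C_n(L)=G_n/G_{n-1}\longrightarrow\operatorname{gr}_nU(L)=C_n(W)$$
is $C_n(j)$, which is injective. So no element of $G_n\setminus G_{n-1}$ lies in $F_{n-1}U(L)$. Therefore $W=G_1=L$.

**The counit.** By the triangle identity, $U(\operatorname{Prim}H)\to H$ is bijective on primitives. It is bijective by Lemma 2.1. ∎

### Operadic types

An *operadic type* is a mixed distributive law $A\circ C\to C\circ A$ between an operad and a cooperad. We call it good if the type $(SC,SA)$ is good. By Theorem 1, this means that every $\varphi(n)$ is surjective. Its *primitive operad* $P$ is the multilinear part of the primitive monad.

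**Corollary 3.1.** *For a good operadic type, $A$ has an exhaustive filtration by right $P$-submodules with*
$$F_jA/F_{j-1}A\cong C(j)\circ P.$$
*Composition sends $A(j)\circ P$ into $F_jA$ and induces $\varphi\circ P$ on this quotient. Any section $s$ of $\varphi$ gives an isomorphism of right $P$-modules*
$$\Psi:C\circ P\xrightarrow{s\circ P}A\circ P\to A,$$
*and $\varphi$ induces an isomorphism of left $A$-modules $A\circ_PI\cong C$.*

*Proof.* Apply (2) to $H=SA(V)$ and take multilinear parts. The filtration and its identifications are $P$-linear because substituting primitive elements is a bialgebra map. The map $\Psi$ induces the identity on associated graded objects, so it is bijective.

Finally, $\varphi$ is left $A$-linear, and it kills $\bar P$ by (1). So $\varphi\Psi:C\circ P\to C$ is induced by the augmentation of $P$. ∎

A section exists in each of three settings:

* symmetric collections in characteristic zero;
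* nonsymmetric collections over any field;
* shuffle collections over any field.

The last applies to every symmetric type, because the forgetful functor from reduced symmetric collections to shuffle collections is monoidal [DK].

## 4. Proof of Theorem 2

Necessity is Corollary 3.1. For sufficiency we use the viewpoint of descent, as in [LMW]: we identify $C$ with the comonad of the enveloping-algebra adjunction.

Let $\Psi:CP\to A$ be an isomorphism of right $P$-modules, rescaled to be the identity in arity one. By $P$-linearity, its restriction to $C_1P=P$ is the given morphism $P\to A$.

Let $U$ be the left adjoint of restriction from $A$-algebras to $P$-algebras. We omit restriction from the notation, and write $\eta_L:L\to UL$ and $\varepsilon_B:UB\to B$ for the unit and counit.

Under $\Psi$, the pair $APL\rightrightarrows AL$ defining $UL$ becomes the image under $C$ of the pair $PPL\rightrightarrows PL$. By (F2), this gives a natural linear isomorphism $C(L)\cong UL$, which carries $\iota_L$ to $\eta_L$. Transport the cofree coaction along it to get
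$$\delta_L:UL\to C(UL).$$
This coaction is natural in the $P$-algebra $L$, and its primitives are $\eta_L(L)$.

For an $A$-algebra $B$, define
$$\theta_B=C(\varepsilon_B)\,\delta_B:UB\to C(B).$$
This is a natural map of cofree coalgebras. It is bijective on primitives because $\varepsilon_B\eta_B=\mathrm{id}$. So it is bijective by Lemma 2.1. Transporting the $A$-algebra structure of $UB$ along $\theta_B$ lifts the functor $C$ to $A$-algebras.

We check that the counit and comultiplication of $C$ are algebra maps. The counit is $\varepsilon_B\theta_B^{-1}$, so it is one. For the comultiplication, naturality of $\delta$ and the triangle identity give
$$\theta_{UL}\,U(\eta_L)=C(\varepsilon_{UL})\,C(U\eta_L)\,\delta_L=\delta_L.\tag{3}$$
Since $\theta_B$ is a coalgebra map,
$$\Delta_B\,\theta_B=C(\theta_B)\,\delta_B=C(\theta_B)\,\theta_{UB}\,U(\eta_B).$$
Every factor on the right is an algebra map, so $\Delta_B$ is one too. Thus the comonad $C$ lifts to $A$-algebras, and we obtain a bialgebra type.

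By (3), $\delta_L$ is an algebra map, so $(UL,\delta_L)$ is a bialgebra. For $L=P(V)$, this is a bialgebra structure on $A(V)$ in which $V$ is primitive. By the universal property, it is the free bialgebra on $V$. Hence the free bialgebra is cofree, with primitive part $P(V)$. As in the first step of §3, $\varphi$ is surjective, and Theorem 1 applies. ∎

**Examples.** The morphisms $\mathrm{Lie}\to\mathrm{PreLie}$ and $\mathrm{PreLie}\to\mathrm{Dend}$ have the PBW property [DT]. So both are the primitive inclusions of good triples.

Taking $P=I$ gives a good triple $(O,O,I)$ for every operad $O$, because representations of $S_n$ are self-dual in characteristic zero. This replaces the confluence laws in the answer of [BD] to [Lo2, Problem 10] by distributive laws of a monad and a comonad.

## 5. The homology of the primitive operad

We work in any of the three settings listed at the end of §3. In each, surjections of collections split.

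Right modules over an operad $O$ form an abelian category, in which the free modules $X\circ O$ are projective. For a left module $N$, let $\operatorname{Tor}^O_*(-,N)$ be the left derived functors of the right exact additive functor $-\circ_ON$.

If $O$ is Koszul, its Koszul complex is a free resolution of $I$. Then $\operatorname{Tor}^O_*(I,N)$ is the operadic homology of the $O$-algebra $N(V)$, as a functor of $V$ [LV, Chapters 7 and 12].

The following form of Nakayama's lemma is standard; compare [DT].

**Lemma 5.1.**

1. *If $X\subset R$ maps isomorphically onto $R\circ_OI$, then $X\circ O\to R$ is surjective. It is bijective if and only if $\operatorname{Tor}^O_1(R,I)=0$.*
2. *The operad $O$ is free if and only if $\operatorname{Tor}^O_2(I,I)=0$. In that case $X\subset\bar O$ freely generates $O$ if and only if it maps isomorphically onto $\bar O\circ_OI=\operatorname{Tor}^O_1(I,I)$.*

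*Proof.* A nonzero right module $Q$ agrees with $Q\circ_OI$ in its lowest arity. So $Q\circ_OI=0$ implies $Q=0$. Apply this first to the cokernel of $X\circ O\to R$. Then apply it to the kernel $K$, for which $K\circ_OI=\operatorname{Tor}_1^O(R,I)$. This proves 1.

The sequence $0\to\bar O\to O\to I\to0$ gives
$$\operatorname{Tor}_1^O(I,I)=\bar O\circ_OI,\qquad\operatorname{Tor}_2^O(I,I)=\operatorname{Tor}_1^O(\bar O,I).$$
Since $\mathcal T(X)=I\oplus X\circ\mathcal T(X)$, induction on arity shows that $\mathcal T(X)\to O$ is bijective exactly when $X\circ O\to\bar O$ is. Now apply 1. ∎

### Proof of Theorem 3

The argument is an operadic version of Shapiro's lemma. Choose a free resolution $X_\bullet\circ A\to I$ of right $A$-modules. By Corollary 3.1, each $X_q\circ A\cong X_q\circ C\circ P$ is also a free right $P$-module. For every right $A$-module $R$, there is a natural isomorphism
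$$R\circ_PI\cong R\circ_A(A\circ_PI)\cong R\circ_AC.$$
So the single complex $X_\bullet\circ C$ computes both sides of part 1.

If $A=\mathcal T(M)$, we may use the resolution
$$0\to M\circ A\to A\to I\to0.$$
It gives $\operatorname{Tor}^P_1(I,I)=E$ and $\operatorname{Tor}_q^P(I,I)=0$ for $q\ge2$. The sequence $0\to\bar P\to P\to I\to0$ includes into this resolution. By naturality of the connecting map, the isomorphism $\bar P\circ_PI\to E$ is therefore induced by $\sigma$. Lemma 5.1(2) completes the proof. ∎

Only the freeness of $A$ over $P$ was used. So any suboperad of a free operad whose inclusion has the PBW property is itself free.

### Proof of Theorem 4

If condition 2 holds, the preceding argument gives $\operatorname{Tor}_*^A(I,N)=\operatorname{Tor}_*^P(I,I)$. This yields condition 1 and the description of the generators. The assertion about triples follows from Theorem 2.

Assume condition 1.

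**Construction of $P$.** We have $\operatorname{Tor}_1^A(I,N)=\ker(\bar A\circ_AN\to N)$. The map
$$\bar A=\bar A\circ_AA\to\bar A\circ_AN$$
is surjective, and its composite with $\bar A\circ_AN\to N$ is $\pi$. So $\ker\pi$ maps onto $\operatorname{Tor}_1^A(I,N)$.

Choose $E\subset\ker\pi$ mapping isomorphically onto it. Put $P=\mathcal T(E)$, with its induced morphism to $A$. Since $\pi$ is left $A$-linear and kills $E$, it kills the image of $\bar P$. Thus it factors through $N'=A\circ_PI$.

**The map $N'\to N$ is bijective.** This holds in arity one. Suppose it holds in arities $<n$. The component $(\bar A\circ_AN)(n)$ involves $N$ only in arities $<n$, so
$$(\bar A\circ_AN')(n)\cong(\bar A\circ_AN)(n).$$
Both $N'(n)$ and $N(n)$ are quotients of this space. The kernel for $N(n)$ is the image of $E(n)$, which already vanishes in $N'(n)$. Hence $N'(n)\cong N(n)$.

By Lemma 5.1(1), any section of $\pi$ now gives a surjection $N\circ P\to A$ of right $P$-modules.

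**This surjection is bijective.** Repeated use of Lemma 5.1(1) gives a free resolution $X_\bullet\circ A\to I$ with $X_0=I$, in which $X_q(n)$ is finite-dimensional and vanishes for $n\le q$. Write $f_X$ for the exponential generating series of $X$, and put $\chi=\sum_q(-1)^qf_{X_q}$.

Euler characteristics and condition 1 give
$$\chi\circ f_A=t,\qquad\chi\circ f_N=t-f_E.$$
Freeness of $P$ gives $(t-f_E)\circ f_P=t$. Since $\chi$ is invertible under composition, $f_N\circ f_P=f_A$. Thus $N\circ P\cong A$, and in particular $P\to A$ is injective. ∎

## 6. Applications

The characteristic is zero unless stated otherwise.

### 6.1. Free primitive operads

Let $\mathrm{Mag}_N$ be free on one operation without symmetries in each arity $2,\dots,N$, with the unit action of [Ho]. Thus $\mathrm{Mag}=\mathrm{Mag}_2$. Write $S(n,j)$ for the Stirling numbers of the second kind.

**Corollary 6.1.** *The primitive operads of the following types are free.*

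| $C$ | $A$ | Relation | Dimension of the generators in arity $n\ge2$ |
|---|---|---|---|
| As | Mag | unital infinitesimal [HLR] | $(n-2)\,n!$ |
| Com | Mag | Hopf | $2^n-3$ |
| Com | $\mathrm{Mag}_N$ | Hopf [Ho] | $\sum_{j=2}^Nj!\,S(n,j)-1$ |
| NAP | Mag | Livernet's [Li, Lo1] | $(n-2)\,n^{n-2}$ |

*Proof.* In the first row, $\varphi$ sends a monomial to its underlying word. In the Hopf cases, it sends every multilinear monomial to the generator of $C(n)$. In the last row, it is the projection onto $\mathrm{PreLie}$ followed by Livernet's isomorphism with the cofree NAP coalgebra [Li]. So all four types are good.

By Theorem 3, $\dim E(n)=\dim(M\circ C)(n)-\dim C(n)$. The first three rows follow directly. For the last, there are $n^{n-1}$ rooted trees and $2(n-1)n^{n-2}$ ordered pairs of rooted trees on $n$ labels. ∎

The symbol criterion also recovers the explicit theorem of [HLR], over any field. In the nonsymmetric setting, $(M\circ C)(n)$ has basis $e_1,\dots,e_{n-1}$, where $e_j$ cuts the word after its $j$th letter. The space $E(n)$ consists of the vectors with coefficient sum zero. The primitive operations $\mu_i^n$ of [HLR] have symbols $e_{n-i}-e_1$ for $1\le i\le n-2$, and these form a basis of $E(n)$.

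### 6.2. Sabinin algebras

Let $\mathrm{Sab}$ be the primitive operad in the second row. In characteristic zero, it is the operad of Sabinin algebras [SU, PI].

Here $(M\circ C)(n)$ has a basis $e_J=x_J\otimes x_{[n]\setminus J}$, indexed by the nonempty proper subsets $J\subset[n]$. Again $E(n)$ is the hyperplane of coefficient sum zero. Thus a Sabinin algebra is the same thing as a vector space $L$ with **arbitrary** linear maps
$$E(n)\otimes_{S_n}L^{\otimes n}\to L,\qquad n\ge2.$$
This is an algebraic counterpart of Akivis's canonical coordinates on a local loop [Ak]. As a check, $\mathcal T(E)$ has dimensions $1,1,8,78,1104,\dots$. These are $(n-1)!$ times the numbers $1,1,4,13,46,\dots$ quoted in [HLR].

We can also give explicit generators over any field. For nonempty left-normed monomials $u,v$ and a variable $z$, the Shestakov–Umirbaev operations are defined recursively by
$$(uv)z-u(vz)=\sum(u_{(1)}v_{(1)})\,p(u_{(2)};v_{(2)};z),$$
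where $p=0$ if its first or second argument is $1$. They have integer coefficients and are primitive [SU].

For $n\ge3$, let $\mathcal G_n$ be the graph whose vertices are the nonempty proper subsets of $[n]$. Each partition $[n]=J\sqcup K\sqcup\{i\}$ with $J,K\ne\emptyset$ gives an edge from $J$ to $J\cup K$. Label this edge by $p(x_J;x_K;x_i)$, where the monomials are taken in increasing order.

**Corollary 6.2.** *Choose a spanning tree of each $\mathcal G_n$. Over any field, the commutator and the edge labels of these trees freely generate $\mathrm{Sab}$ as a shuffle operad.*

*Proof.* The graph is connected. Every vertex of size $\le n-2$ is adjacent to one of size $n-1$, and two vertices of size $n-1$ are both adjacent to their intersection.

Since $\varphi$ kills $\bar P$, the recursion gives
$$\sigma\big(p(x_J;x_K;x_i)\big)=e_{J\cup K}-e_J.$$
The boundaries of the edges of a spanning tree form a basis of the sum-zero hyperplane. The symbol of the commutator spans $E(2)$. Apply Theorem 3(2). ∎

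### 6.3. A good triple for pre-Lie algebras

Let $\mathrm{CycLie}(V)=\ker(\mathrm{Lie}(V)\otimes V\to\mathrm{Lie}(V))$, where the map is the bracket. Its component of arity $n\ge 2$ has dimension $(n-2)!$.

**Corollary 6.3.** *There is a good triple $(\mathrm{Lie},\mathrm{PreLie},\mathcal T(\mathrm{CycLie}))$.*

*Proof.* Let $D$ be the degree derivation of $\mathfrak f=\mathrm{Lie}(V)$, and put
$$x\triangleleft y=D^{-1}[Dx,y].$$
The commutator of this product is the bracket, and right multiplication is conjugate by $D$ to the right adjoint action. Hence the product is pre-Lie. This construction is known; see [AMP]. It gives a surjection $\pi:\mathrm{PreLie}\to\mathrm{Lie}$ of left $\mathrm{PreLie}$-modules.

The operad $\mathrm{PreLie}$ is Koszul. The Koszul complex of a pre-Lie algebra $B$ is the Chevalley–Eilenberg complex of its commutator algebra, with coefficients in $B$ under right multiplication [CL]. Therefore
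$$\operatorname{Tor}^{\mathrm{PreLie}}_q(I,\mathrm{Lie})(V)=H_q(\mathfrak f,\mathfrak f).$$
Since $\mathfrak f$ is free, this homology is computed by the two-term complex $\mathfrak f\otimes V\to\mathfrak f$. It vanishes for $q\ge2$ and equals $\mathrm{CycLie}(V)$ for $q=1$. Apply Theorem 4, using an isomorphism of $\mathbb S$-modules $\mathrm{Lie}\cong\mathrm{Lie}^*$. ∎

The usual morphism $\mathrm{Lie}\to\mathrm{PreLie}$ is a section of $\pi$. So the free suboperad just constructed freely generates $\mathrm{PreLie}$ as a Lie algebra. This gives a new proof of the factorization conjectured by Chapoton [Ch] and proved by Dotsenko [Do].

### 6.4. The pre-Lie question of [HLR]

The paper [HLR] asserts that imposing the pre-Lie identity on its bialgebras gives a good triple whose primitive operad has dimensions $1,0,3,16,\dots$. It asks for a presentation of that operad. The assertion is incorrect.

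**Proposition 6.4.** *A connected coassociative magmatic bialgebra whose product is pre-Lie is associative.*

*Proof.* Write $\delta x=x'\otimes x''$ for the reduced coproduct and $(x,y,z)$ for the associator. The relation $\delta(xy)=x'\otimes x''y+xy'\otimes y''+x\otimes y$ gives
$$\delta(x,y,z)=x'\otimes(x'',y,z)+(x,y,z')\otimes z''.$$
Symmetry of the associator in $y,z$ therefore implies
$$(x,y,z')\otimes z''=(x,y',z)\otimes y''.$$
Replace $z$ by $zd$, where $d\ne0$ is primitive. We obtain
$$(x,y,z)\otimes d=(x,y',zd)\otimes y''-(x,y,z')\otimes z''d.$$
Lexicographic induction on the filtration degrees of $y$ and $z$ gives $(x,y,z)=0$. ∎

Thus a compatibility relation need not descend to the quotient by an operadic ideal generated by primitive operations.

## 7. Proof of Theorem 5

On reduced $\mathbb S$-modules, both $S$ and $\Gamma$ carry composite products to composites of functors, compatibly with the norm map [Fr, §1.1]. So an operadic type gives two bialgebra types, $(SC,SA)$ and $(\Gamma C,\Gamma A)$, related by norm maps. Since $\Gamma$ is left exact, the primitive monad of the second type is $\Gamma P$.

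### Part 1

By projectivity, the norm $SA\to\Gamma A$ is an isomorphism. Denote this monad by $\mathbf A$. By (F2), the functors
$$\Lambda C\,\Lambda C,\qquad\mathbf A\,\Lambda C,\qquad\Lambda C\,\mathbf A$$
are the images of the norm maps
$$SC\,SC\to\Gamma C\,\Gamma C,\qquad\mathbf A\,SC\to\mathbf A\,\Gamma C,\qquad SC\,\mathbf A\to\Gamma C\,\mathbf A.$$
Hence $\Lambda C$ is a subcomonad of $\Gamma C$, and the distributive law restricts to it.

The resulting type $(\Lambda C,\mathbf A)$ has primitive monad $\Gamma P$. Its map $\varphi$ is the composite of the surjections $SA\to SC\to\Lambda C$. It is therefore good by Theorem 1.

Its bialgebras are exactly the $(\Gamma C,\mathbf A)$-bialgebras $H$ whose coaction lands in $\Lambda C(H)$. These are primitively generated, by §3. Conversely, a primitively generated $H$ is a quotient of the free bialgebra $\mathbf A(\operatorname{Prim}H)$, so its coaction lands in $\Lambda C(H)$. ∎

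For $A=\mathrm{As}$ with the Hopf relation, this is the restricted Milnor–Moore theorem. For $A=\mathrm{Mag}$, it identifies primitively generated nonassociative bialgebras with $\Gamma\mathrm{Sab}$-algebras.

### Part 2

Take $C=\mathrm{Com}$. Let $A$ be free on two binary operations $\mu,w$ without symmetries, and a quaternary operation $q$ with the symmetry $q(x,y,z,t)=q(z,t,x,y)$. Impose the Hopf relation for $\mu$. For the reduced coproduct and arbitrary arguments, put
$$\delta w(x,y)=0,\qquad\delta q(x,y,z,t)=w(x,y)\otimes w(z,t)+w(z,t)\otimes w(x,y).$$
These rules extend any conilpotent cocommutative coalgebra structure on a space of generators to such a structure on the free algebra. So they define an operadic type. Its structure constants are integers, and we reduce them modulo 2. Each $\varphi(n)$ is surjective, already on monomials in $\mu$.

Let $V=kx$. The degree-four part of $\Gamma A(V)$ has a basis consisting of the monomials in $\mu,w$ and one further element $\gamma$. Over the integers, $2\gamma=q(x,x,x,x)$. Hence
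$$\delta\gamma=w(x,x)\otimes w(x,x).$$
The reduced coproduct of a monomial in $\mu,w$ is a sum of terms $a\otimes b+b\otimes a$. So its coefficient on $w(x,x)\otimes w(x,x)$ is zero modulo 2. It follows that every primitive element of $\Gamma A(V)$ has zero coefficient on $\gamma$.

Killing $\mu$, $w$ and all composites in the operad $A$ gives a quotient algebra $B=kx\oplus k\gamma$ of $\Gamma A(V)$. By the previous paragraph, the image of $\Gamma P(V)$ in $B$ is $L=kx$. So $L$ is a $\Gamma P$-subalgebra of $B$, and its inclusion extends to an algebra map $U(L)\to B$.

The operation $w$ is primitive and vanishes on $L$, so $w(x,x)=0$ in $U(L)$. Therefore the class of $\gamma$ in $U(L)$ is primitive. It does not come from $L$, since its image in $B$ is $\gamma$. Thus $L\to\operatorname{Prim}U(L)$ is not surjective, although $U(L)$ is primitively generated. The adjunction is not an equivalence. ∎

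### Part 3

The type $(SC,SA)$ is good by Theorem 1. Let $P'$ be its primitive monad. It remains to show that the natural map $\rho:SP(V)\to P'(V)$ is surjective.

Let $G_j$ be the image of $S(F_jA)(V)$ in $SA(V)$. These subspaces exhaust $SA(V)$, and they satisfy $G_j\subset F_jSA(V)$ and $G_1=\operatorname{im}\rho$. Corollary 3.1 and right exactness of $S$ give maps
$$(SA)_j(SP\,V)\overset{\varphi}{\twoheadrightarrow}(SC)_j(SP\,V)\overset{a}{\twoheadrightarrow}G_j/G_{j-1}\xrightarrow{\ b\ }\operatorname{gr}_jSA(V)=(SC)_j(P'V).$$
Here $ba=(SC)_j(\rho)$. The map $a\varphi$ is induced by composition of operations, so it kills the kernel of $(SA)_j(\rho)$.

Choose a linear idempotent $e$ of $SP(V)$ with $\ker e=\ker\rho$. Then $\ker(ba)$ is the image of $1-(SC)_j(e)$. By naturality of $\varphi$, and because $\rho e=\rho$,
$$a\,\big(1-(SC)_j(e)\big)\,\varphi=a\varphi\,\big(1-(SA)_j(e)\big)=0.$$
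Since $\varphi$ is surjective, $a$ kills $\ker(ba)$. So $b$ is injective for every $j$. As in §3, this forces $P'(V)=G_1$. ∎
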